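\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hilb}{{\rm{Hilb}}}
\newcommand{\Sing}{{\rm{Sing}}\,}
\newcommand{\codim}{{\rm{codim}}\,}
\newcommand{\Eu}{{\rm{Eu}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\QED}{{\hfill $\square$ \medskip}}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{corollary}[lemma]{\bf Corollary}
\newtheorem{remark}[lemma]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Galois groups of sums of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a general form has finitely many shortest presentations as a sum of powers,
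their Galois group is as large as possible. We prove this for ternary forms of
all degrees, and for forms of large degree in any number of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Alexander and Hirschowitz \cite{AH1} determined the least $k$ for which a general
complex form $f$ of degree $d\ge 3$ in $n+1$ variables can be written as
$$f=l_1^d+\ldots+l_k^d .$$
There are three possibilities for the variety $VSP(f,k)$ of these presentations.

\medskip
(a) It is a point. This happens for binary forms of odd degree, for plane quintics
and for cubic surfaces, as Sylvester and Hilbert knew. Galuppi and Mella \cite{GM},
continuing \cite{Mel}, proved that there are no other cases.

\medskip
(b) It has positive dimension. The best known example is Mukai's Fano 3-fold of genus
12, attached to a plane quartic \cite{Muk}. Schreyer \cite{Sch} relates it to nets of
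quadrics and to theta characteristics, and studies the fields over which these
structures are defined.

\medskip
(c) It consists of $\nu>1$ points. Apart from (a) and three defective cases, this
happens whenever $n+1$ divides $\binom{n+d}{n}$. For ternary forms of degree $7$ and $8$
one has $\nu=5$ and $16$, see \cite{RS}. Numerical experiments give $320$ and $2016$ in
degree $10$ and $11$, and $101$ for quintic surfaces \cite{HOOS}.

\medskip
In case (c) the questions about hidden structure and about fields of definition are both
questions about a Galois group. Let $\cG$ be the monodromy group of the $k\nu$ points
$[l_i]$ which occur in the presentations of $f$. Equivalently, $\cG$ is the Galois group
of their coordinates over the field generated by the coefficients of the generic form,
cf. \cite{Har}. The points come in $\nu$ sets of $k$, so $\cG$ lies in the wreath product
$\fS_k\wr\fS_\nu=(\fS_k)^\nu\rtimes\fS_\nu$. In similar problems the group can be much
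smaller. For instance, the $120$ shortest decompositions of a general $3\times4\times7$ tensor
correspond to the $7$-element subsets of a set of ten points, cf. \cite[Section 2]{HOOS}.

\begin{theorem}\label{forms}
Let $k=\frac1{n+1}\binom{n+d}{n}$ be an integer. Suppose that $n=2$ and $d\ge5$, or that
$n$ is arbitrary and $d$ is sufficiently large in terms of $n$. Then
$$\cG=\fS_k\wr\fS_\nu \qquad\hbox{and}\qquad \nu\ge d^n-2^n(k-1).$$
In particular the monodromy induces every permutation of $VSP(f,k)$.
\end{theorem}

\begin{corollary}\label{fields}
In Theorem \ref{forms} let $n\ge2$, and let $d\ge7$ if $n=2$.

(1) The polar polyhedron $\{l_1\cdots l_k=0\}$ of the generic form is defined over an
extension of degree $\nu$ without proper intermediate fields. It cannot be found by radicals.

(2) For all forms with rational coefficients outside a thin set, the absolute Galois
group of $\QQ$ acts on the $k\nu$ points through the whole of $\fS_k\wr\fS_\nu$.
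\end{corollary}

The statement for large degree is not special to projective space. Let $X\subset\PP^N$ be
a variety of dimension $n$ with $N+1=k(n+1)$. A {\sl decomposition} of a point $F\in\PP^N$ is
a set of $k$ distinct points of $X$ of which $F$ is a linear combination with non-zero
coefficients. If a general point has $\nu$ decompositions, $0<\nu<\infty$, we define
$\cG\subset\fS_k\wr\fS_\nu$ as before.

\begin{theorem}\label{general}
Let $X$ be a smooth irreducible complex projective variety of dimension $n\ge1$, and let $A$ be an ample
line bundle. Suppose that $d$ is sufficiently large and that $h^0(X,A^d)=k(n+1)$. Embed $X$ by $A^d$.
Then a general point has a finite number $\nu\ge d^nc_1(A)^n-2^n(k-1)>0$ of decompositions, and
$\cG=\fS_k\wr\fS_\nu$.
\end{theorem}

The usual way to such a result, due to Harris \cite{Har}, is to prove double transitivity
and to exhibit a transposition. Neither step can be done directly here. We can write down
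one decomposition of a general point, but we do not know the others, nor how they degenerate.
We obtain a transposition from projective duality. The Radon transform of the function which
counts decompositions depends only on the Euler characteristics of the hyperplane sections
of $X$. A theorem of Ernstr\"om \cite{Ern} then tells us how many decompositions are lost along a
given divisor (section 3). In place of double transitivity we study the decompositions near a
single line (section 4). For this we use the degeneration to the tangential projection from $k-1$
points. It goes back to Bronowski, and Ciliberto and Russo \cite{CR} used it to bound $\nu$ from
below by the degree of that projection; see also \cite{MM}.

Both steps require that {\sl every} hyperplane section which is singular at $k-1$ general
points has isolated singularities. For the general such section of a Veronese variety this is known, with three
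exceptions, by \cite{CC,Mel,COV}. We prove the stronger statement for large $d$ in section 6.
We give no explicit bound for $d$, and the small degrees in four or more variables remain open.
Theorem \ref{criterion} gives three conditions which suffice in any given case.

We work over $\CC$.

\section{The tangential projection}

In sections 2 to 4, $X\subset\PP^N$ is smooth, irreducible and non-degenerate of dimension
$n\ge1$, and
$$N+1=k(n+1),\qquad r=k-1\ge1 .$$
Let $W$ be the space of linear forms on $\PP^N$, viewed as sections of $\cO_X(1)$, and let
$\check\PP^N$ be the space of hyperplanes. For $H\in W$ we write $\Sing H$ for the set of points
of $X$ where $H$ and $dH$ vanish. Higher derivatives $H'',H'''$ are taken in local coordinates and
a local trivialization, and $\hat x\in W^*$ is evaluation at $x$ in this trivialization.
A singular point is a {\sl node} if $H''$ is non-degenerate. It is a {\sl cusp} if the kernel of
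$H''$ is a line $\CC v$ and $H'''(v,v,v)\ne0$. A finite subscheme $Y\subset X$ is {\sl independent} if
$W\to H^0(\cO_Y(1))$ is onto.

Let $\Gamma=\{x_1,\ldots,x_r\}\subset X$ be a general set of points, and let $L=L_\Gamma\subset W$
consist of the sections which are singular at $\Gamma$. We consider three conditions.

\medskip
\begin{itemize}
\item[(C1)] $\dim L=n+1$, ie. the double points at $\Gamma$ are independent.
\item[(C2)] Every subscheme of length $\le r+n+1$ which contains $\Gamma$ is independent. So is the
union of $\Gamma$ with the triple point at $x_1$.
\item[(C3)] For every non-zero $H\in L$ all the $x_i$ are isolated points of $\Sing H$.
\end{itemize}
\medskip

The first lemma refines the infinitesimal Bertini theorem of Terracini, cf. \cite{CC}.

\begin{lemma}\label{tangent}
Let $H$ be a general member of an irreducible variety $V\subset\check\PP^N$, and let $T\subset W$ be
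the tangent space at $H$ of the cone over $V$. Then every $G\in T$ vanishes on $\Sing H$.

Let $x$ be an isolated point of $\Sing H$, let $K$ be the kernel of $H''$ at $x$, and put $\kappa=\dim K$.
Then $dG$ vanishes on $K$ for all $G\in T$. The $2$-jets at $x$ of the elements of $T$ satisfy at least
$1+\binom{\kappa+1}{2}$ independent linear conditions, and at least $3$ if $x$ is neither a node nor a cusp.
\end{lemma}

{\it Proof.} As $H$ is general, the components of $\Sing H$ move with $H$. Let $H_s$ be an arc in the cone
with derivative $G$. Follow a general point $x$ of a component by an arc $x_s\in\Sing H_s$ with
derivative $\xi$. Differentiating $H_s(x_s)=0$ and $dH_s(x_s)=0$ gives
\begin{equation}\label{velocity}
G(x)=0,\qquad dG(x)=-H''(\xi,\cdot).
\end{equation}
If $x$ is isolated, the kernel $K$ moves as well. Differentiating $H_s''(v_s,v_s)=0$ gives
$G''(v,v)=-H'''(\xi,v,v)$ for $v\in K$. So the triple $(G(x),dG(x),G''|_K)$, which lies in a space
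of dimension $1+n+\binom{\kappa+1}2$, is a linear function of $\xi\in\CC^n$. If $K=\CC v$ and
$H'''(v,v,v)=0$, this function kills $v$, and we get one more condition.
\QED

We apply the lemma as follows. Suppose that a constructible property is shared by a
$\delta$-dimensional set of members of $\PP(L_\Gamma)$ for general $\Gamma$. Letting $\Gamma$ vary, we find
an irreducible variety of dimension $nr+\delta$ of such pairs $(\Gamma,H)$, which dominates $X^r$. Let
$V\subset\check\PP^N$ be the closure of its image. By (C3) a given $H$ occurs with finitely many $\Gamma$ only.
Since $N=nr+r+n$, at a general pair we have
\begin{equation}\label{codimT}
\codim T=r+n-\delta .
\end{equation}

Let $\tilde X$ be the blow-up of $X$ in $\Gamma$, with exceptional divisors $E_i$. An element $H\in L$
defines a section $\tilde H$ of $\cO(1)(-2\sum E_i)$. If (C1) holds, these sections give the tangential projection
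$$\tau\colon\tilde X\dashrightarrow\PP^n .$$

\begin{proposition}\label{tau}
Assume {\rm(C1), (C2)} and {\rm(C3)}.

(1) The sections $\tilde H$ have no common zero, and $\tau$ is onto. Let $\mu$ be its degree.

(2) For general $[v]\in E_1$ there is, up to scalars, exactly one non-zero $H\in L$ with $H''(v,\cdot)=0$ at $x_1$. It has
a cusp at $x_1$, nodes at $x_2,\ldots,x_r$, and no other singular point. As $\Gamma$ and $v$ vary, these sections
fill a subvariety of codimension $k$ in $\check\PP^N$.

(3) The monodromy group of $\tau$ is $\fS_\mu$. If $\mu\ge2$, there is a prime divisor
$R_\Gamma\ne E_1,\ldots,E_r$, not contracted by $\tau$, along which $\tau$ is simply ramified, with the following property.
For general $y\in R_\Gamma$ the member of $\PP(L)$ singular at $y$ has $k$ nodes and no other singular point.
As $\Gamma$ and $y$ vary, these sections fill a subvariety of codimension $k$ in $\check\PP^N$.
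\end{proposition}

{\it Proof.} First we show that for every non-zero $H\in L$
\begin{equation}\label{finite}
\Sing H \hbox{ is finite, and } H'' \hbox{ is degenerate at no more than } n \hbox{ points of }\Gamma .
\end{equation}
Otherwise form $V$ from the offending sections. By Lemma \ref{tangent}, $T$ vanishes on a scheme which
consists of $\Gamma$ and $n+1$ further points or tangent vectors. By (C2) we get
$\codim T\ge r+n+1$, contrary to \eqref{codimT}.

\medskip
(1) Suppose that there is a base point $p\in\tilde X$. It moves holomorphically with $\Gamma$.
Since $\dim L=n+1$, there is a non-zero $H\in L$ such that $\tilde H$ is singular at $p$.
Define $\epsilon\in W^*$ by $\epsilon(G)=G(p)$ if $p$ lies on no $E_i$. If $p=[v]\in E_1$, say, put
$\epsilon(G)=G''(v,v)$ at $x_1$. Then $\epsilon$ vanishes on $L$. So by (C1)
\begin{equation}\label{relation}
\epsilon(G)=\sum_i \big(a_iG(x_i)+dG(t_i)\big)\qquad\hbox{for all } G\in W,
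\end{equation}
with scalars $a_i$ and tangent vectors $t_i$ at $x_i$ which depend holomorphically on $\Gamma$.

Move one point $x_j$ with velocity $\xi$, where $j\ne1$ in the second case. Differentiate \eqref{relation}
and put $G=H$. The right side gives $H''(t_j,\xi)$. The left side gives $dH(\dot p)$ or
$2H''(v,\dot v)$, which is zero by the choice of $H$. Hence $t_j$ lies in the kernel of $H''$.
By \eqref{finite} at most $n$ of these $t_j$ are non-zero. In the second case at most $n-1$ are,
because $H''$ is degenerate at $x_1$. In that case $G''(v,v)-dG(t_1)$ is the second derivative of
$G$ along the arc $x_1+uv-u^2t_1/2$, so it is supported on a scheme of length $3$. In both cases
\eqref{relation} is a non-trivial relation on a scheme of length $\le r+n+1$ containing $\Gamma$.
This contradicts (C2).

If $\tau$ were not onto, a hyperplane tangent to its image at a general point would give a section which is
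singular along a general fibre. This contradicts \eqref{finite}.

\medskip
(2) The equation $H''(v,\cdot)=0$ imposes at most $n$ conditions on $L$. So the triples $(\Gamma,[v],[H])$ with
$\Gamma$ and $v$ general form an irreducible variety of dimension $nr+n-1+\delta$, where $\delta\ge0$ is the dimension
of the space of possible $[H]$. Let $V$ be the closure of its image in $\check\PP^N$, and let $\kappa\ge1$ be the corank of
$H''$ at $x_1$ for a general triple. The general fibre over $V$ has dimension $\le\kappa-1$. Together with
Lemma \ref{tangent} and the second part of (C2) this gives
$$r+\binom{\kappa+1}{2}\le\codim T\le r+\kappa-\delta .$$
So $\kappa=1$, $\delta=0$ and $\codim T=r+1=k$. The same lemma now shows that $x_1$ is a cusp. A further singular
point, or a degenerate Hessian at another $x_i$, would make $T$ vanish on a scheme of length $r+2$
containing $\Gamma$. This is excluded by (C2).

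\medskip
(3) In the chart $(u,v)\mapsto x_1+uv$ we have
$\tilde H=\frac12H''(v,v)+\frac u6H'''(v,v,v)+\ldots$. So by (2) no non-zero $\tilde H$ is singular at a general point
of $E_1$. Hence $\tau$ is generically unramified along $E_1$, and likewise along each $E_i$.

Let $R_\Gamma$ be any component of the ramification divisor which is not contracted, and let $y\in R_\Gamma$ be general.
The tangent hyperplane of $\tau(R_\Gamma)$ at $\tau(y)$ gives the unique member $H$ of $\PP(L)$ singular at $y$.
By \eqref{finite} these members depend on $n-1$ parameters. So $\codim T=k$ by \eqref{codimT}.
As $T$ vanishes on $\Gamma\cup\{y\}$, Lemma \ref{tangent} and (C2) show that these $k$ points are
nodes and that $H$ has no other singular point.

Any other ramification point over $\tau(y)$ would be a
singular point of $H$, so there is none. In suitable local coordinates $\tau$ is
$(u_1,\ldots,u_n)\mapsto(u_1^e,u_2,\ldots,u_n)$, and the tangent hyperplane is $z_1+q(z)=0$ with $q$ of order
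$\ge2$. Since $y$ is a node, $e=2$. Thus the local monodromy around each branch divisor is a transposition.
As $\PP^n$ is simply connected, the conjugates of these transpositions generate the monodromy group. A transitive group generated by
transpositions is the symmetric group.
\QED

\section{The Radon transform}

Let $S^\circ$ be the variety of sets $\{\lambda_1\hat x_1,\ldots,\lambda_k\hat x_k\}$ of non-zero vectors
over $k$ distinct points of $X$, taken up to a common factor, whose sum is not zero.
It is smooth and irreducible of dimension $N$, and the sum defines a map $S^\circ\to\PP^N$.
Let $\varphi(F)$ be the Euler characteristic of the fibre over $F$. This is a constructible function.
If the fibre is finite, $\varphi(F)$ is the number of decompositions of $F$.

\begin{lemma}\label{radon}
For every hyperplane $H$,
$$\psi(H):=\int_{\PP^N\setminus H}\varphi\,d\chi=(-1)^{k-1}\binom{\chi(X\setminus H)}{k}.$$
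\end{lemma}

{\it Proof.} The integral is the Euler characteristic of the part of $S^\circ$ on which
$\sum\lambda_iH(x_i)\ne0$. Project this part to the set $\{x_1,\ldots,x_k\}$. The fibre is
$$\{\lambda\in(\CC^*)^k\mid \textstyle\sum\lambda_iH(x_i)=1\}.$$
If some $H(x_i)$ is zero, it is empty or has a factor $\CC^*$, so its Euler characteristic is $0$. Otherwise it
is the complement of $k+1$ general hyperplanes in $\PP^{k-1}$, with Euler characteristic $(-1)^{k-1}$.
Finally, the space of $k$-element subsets of a variety $Y$ has Euler characteristic $\binom{\chi(Y)}{k}$.
\QED

We recall some properties of MacPherson's local Euler obstruction \cite{Mac}. The functions $\Eu_Y$, for $Y$
closed and irreducible, are a basis of the constructible functions, and the same holds for analytic germs.
The value of $\Eu_Y$ at a point depends only on the analytic germ of $Y$. It is additive over branches and
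multiplicative on products. It is $1$ at a smooth point, and for a curve it is the multiplicity.

\begin{theorem}\label{ernstrom} {\rm (Ernstr\"om \cite{Ern})}
Let $Y\subsetneq\PP^N$ be closed and irreducible, with dual variety $Y^\vee$. Then the function
$H\mapsto\int_H\Eu_Y\,d\chi$ on $\check\PP^N$ is the sum of a constant and $\pm\Eu_{Y^\vee}$.
\end{theorem}

\begin{proposition}\label{oneless}
Suppose that a general point has $\nu$ decompositions, $0<\nu<\infty$. Let $V\subset\check\PP^N$ be irreducible of
codimension $k$. Suppose that the singular points of its general member are either $k$ nodes, or $k-2$ nodes and
one cusp, and that the singular scheme $Z$ of this member, which has length $k$, is independent.

Then $V^\vee$ is the closure of the union of the spans $\langle Z\rangle$. If $V^\vee$ is a hypersurface, its general point
has exactly $\nu-1$ decompositions.
\end{proposition}

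{\it Proof.} By Lemma \ref{tangent}, $T$ vanishes on $Z$. Having codimension $k$, it is the space of all
sections vanishing on $Z$. This gives the description of $V^\vee$.

Next we compute the coefficient of $\Eu_V$ in $\psi$. This can be done near a general point $H\in V$. As $Z$ is independent,
a neighbourhood of $H$ in $\check\PP^N$ maps submersively to the product $(\CC^k,0)$ of the semi-universal
deformation spaces of the singular points, and $V$ is the preimage of $0$. For a nearby hyperplane $H'$ let $m_i(H')$ be the sum
of its Milnor numbers near the $i$-th singular point, and put $m=\sum m_i$. Then $\chi(X\setminus H')$ is a constant plus
$(-1)^{n-1}m(H')$. By Lemma \ref{radon}
$$\psi=\pm\binom mk+\sum_{j<k}c_j\binom mj,\qquad\hbox{where}\quad
\binom mj=\sum_{\sum j_i=j}\ \prod_i\binom{m_i}{j_i}$$
and the $c_j$ are constants. For a node, $m_i$ is the Euler obstruction of $0\in\CC$. For a cusp, $m_i$ is the
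Euler obstruction of the cuspidal discriminant curve in $\CC^2$, and $\binom{m_i}2$ is that of $0\in\CC^2$.
So each non-zero product above is the Euler obstruction of a germ of codimension $j$, and $\binom mk=\Eu_V$.
The coefficient of $\Eu_V$ in $\psi$ is therefore $\pm1$.

Write $\varphi=\nu+\sum_Yn_Y\Eu_Y$ with $Y\subsetneq\PP^N$. By Theorem \ref{ernstrom}, $\psi$ is a constant plus
$\sum\pm n_Y\Eu_{Y^\vee}$. By biduality $n_{V^\vee}=\pm1$. If $V^\vee$ is a hypersurface, then $\varphi(F)=\nu\pm1$ at its general
point $F$. The fibre of $S^\circ$ over $F$ is finite, since the preimage of $V^\vee$ has dimension at most $N-1$. Each of its points
has positive local degree, so there are at most $\nu$ of them. Hence there are $\nu-1$.
\QED

\section{The Galois group}

In this section we assume (C1), (C2) and the three conclusions of Proposition \ref{tau}.

Let $S$ be the variety of pairs $(Z,F)$, where $Z\subset X$ is an independent subscheme of length $k$ with at least $k-1$ points in its
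support, and $F\in\langle Z\rangle$. It is a $\PP^{k-1}$-bundle over a smooth irreducible open subset of $\Hilb_k(X)$, and it
shares a dense open subset with $S^\circ$. Let
$$\sigma\colon S\to\PP^N$$
be the projection, and let $\Delta\subset S$ be the prime divisor on which $Z$ is not reduced. If $Z$ is a decomposition of $F$, the
image of $d\sigma$ corresponds to the span of the tangent spaces of $X$ at the points of $Z$, by Terracini's lemma.

Fix a general $\Gamma$ and a point $F_0=[\sum\lambda_i\hat x_i]\in\langle\Gamma\rangle$ with all $\lambda_i\ne0$. A point
$y\in\tilde X$ gives a scheme $Z_y\supset\Gamma$ of length $k$, by adding a point or a tangent vector. By (C2) the map
$y\mapsto(Z_y,F_0)$ embeds $\tilde X$ in the fibre $\sigma^{-1}(F_0)$.

\begin{lemma}\label{local}
There are arbitrarily small connected neighbourhoods $U\subset S$ of $\tilde X$ and $\BB\subset\PP^N$ of $F_0$ such that
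$\sigma\colon U\to\BB$ is proper of degree $\mu$. In particular a general point has a finite number $\nu\ge\mu$ of decompositions.
Moreover:

(1) For general $F\in\BB$, the transposition of any two of the $\mu$ decompositions of $F$ in $U$ lies in the image of $\cG$ in $\fS_\nu$.

(2) $\cG$ contains an element which exchanges two points of one decomposition and fixes the other $k\nu-2$ points.
\end{lemma}

{\it Proof.} By (C1) the pairs $(\Gamma',F')$ with $F'\in\langle\Gamma'\rangle$, near $(\Gamma,F_0)$, map isomorphically onto a
submanifold $\Omega$ of a small ball $\BB$ around $F_0$. Its codimension is $n+1$, and its normal space at $F_0$ is $L^*$.
The varieties $\tilde X$ belonging to these pairs sweep out a smooth hypersurface $D$ in a neighbourhood $U$ of
$\tilde X$, and $\sigma(D)=\Omega$.

Let $y\in\tilde X$. If $y$ lies on no $E_i$, consider the arc $(Z_y,[\sum\lambda_i\hat x_i+s\hat y])$ in $S$. The component normal to
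$\Omega$ of the derivative of its image is $H\mapsto H(y)$. If $y=[v]\in E_1$, replace $x_1$ by the two points
$x_1\pm\sqrt s\,v$, each with coefficient $\lambda_1/2$. This is a holomorphic arc in $S$, and the normal component is
$H\mapsto\frac12\lambda_1H''(v,v)$. By Proposition \ref{tau}(1) we get in both cases a non-zero vector of $L^*$ which represents
$\tau(y)$.

Hence, after shrinking $U$, the equations of $\Omega$ generate the ideal of $D$. So $\sigma$ lifts to a map $\tilde\sigma$
from $U$ to the blow-up of $\BB$ along $\Omega$. The exceptional divisor pulls back to $D$ with multiplicity one, and
$\tilde\sigma|_D$ is the family of tangential projections over $\Omega$. In particular $U\cap\sigma^{-1}(F_0)=\tilde X$ is compact,
and we can shrink $U$ and $\BB$ so that $\sigma$ becomes proper. Along $\tilde X$ the Jacobian of $\tilde\sigma$ is a unit times
that of $\tau$, and the two differentials have the same kernel. It follows that $\tilde\sigma$ has degree $\mu$, and that its
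monodromy group contains that of $\tau$. So loops in $\BB$ induce all permutations of the $\mu$ decompositions in $U$.

\medskip
(1) We may assume $\mu\ge2$. Let $y\in R_\Gamma$ be general, with $R_\Gamma$ as in Proposition \ref{tau}(3), and let $V$ be the
corresponding family of $k$-nodal sections. By the remark on the Jacobian, the ramification divisor $R$ of $\tilde\sigma$ is smooth at $y$, is
different from $D$, and is transversal to the kernel of the differential. So near $y$ the map $\tilde\sigma$ is a double cover
ramified along $R$, and so is $\sigma$ near the points of $R\setminus D$. By Terracini's lemma $R$ contains the nearby pairs
$(\Gamma'\cup\{y'\},F)$ with $y'\in R_{\Gamma'}$. For reasons of dimension it consists of them. Thus $V^\vee$ contains $\sigma(R)$
and is a hypersurface.

Let $F\in\sigma(R)$ be general. By Proposition \ref{oneless} it has $\nu-1$ decompositions. One of them has local degree $2$.
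So the others have local degree $1$, and together they account for all $\nu$ decompositions of a nearby general point.
A small loop around $V^\vee$ at $F$ therefore exchanges two decompositions in $U$ and fixes all other decompositions. Its conjugates
under loops in $\BB$ give (1).

\medskip
(2) Let $V$ be the family of Proposition \ref{tau}(2). Then $V^\vee$ is the closure of $\sigma(\Delta)$. At a general point of
$E_1\subset\Delta$ the map $\tau$ is \'etale, as we saw from Proposition \ref{tau}(2). Hence so is $\tilde\sigma$. Thus $\sigma$ is \'etale at
a general point $(Z,F)$ of $\Delta$, and $V^\vee$ is a hypersurface. By Proposition \ref{oneless}, $F$ has $\nu-1$ decompositions.
Together with $(Z,F)$ they give $\nu$ points, so all of them have local degree $1$. A small loop around $V^\vee$ at $F$ fixes the
$\nu-1$ decompositions pointwise. It exchanges the two points which come together in $Z$.
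\QED

The last step uses that a line in $\PP^N$ has no connected covering of degree $>1$ of $\PP^N$ which splits off a sheet near it. This is an
elementary case of the theory of Hironaka and Matsumura \cite{HM}.

\begin{theorem}\label{criterion}
If {\rm(C1), (C2)} and {\rm(C3)} hold, then $\cG=\fS_k\wr\fS_\nu$ and $\nu\ge\mu=\deg X-2^nr$. The same is true if {\rm(C3)} is
replaced by the conclusions of Proposition \ref{tau}.
\end{theorem}

{\it Proof.} The formula for $\mu$ follows from Proposition \ref{tau}(1), and $\nu\ge\mu$ is in Lemma \ref{local}.

Call two decompositions of a general point equivalent if they are equal, or if their transposition lies in the image of $\cG$ in
$\fS_\nu$. This is a $\cG$-invariant equivalence relation. It defines a field between $\CC(\PP^N)$ and $\CC(S)$. Let
$\pi\colon Y\to\PP^N$ be the normalization of $\PP^N$ in this field. Its general fibre is the set of equivalence classes. Since $S$ is
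normal, $\sigma=\pi\circ\rho$ for a morphism $\rho\colon S\to Y$. We show that $\pi$ has degree $1$.

As $\pi$ is finite, $\rho(\tilde X)$ is a point. Let $Y_0$ be the connected component of $\pi^{-1}(\BB)$ which contains it. It is normal, hence
irreducible. The map $\rho\colon U\to Y_0$ is proper and generically finite, hence onto. By Lemma \ref{local}(1) all decompositions in $U$ of a
general point are equivalent. So $Y_0\to\BB$ is finite of degree $1$, and $\pi$ is a local isomorphism at $\rho(\tilde X)$.

Now let $Z$ be a general set of $k$ points of $X$, and let $\ell\subset\langle Z\rangle$ be a general line. Lift it to
$\tilde\ell=\{Z\}\times\ell\subset S$. At $k$ points of $\tilde\ell$ exactly one coefficient vanishes. These points lie on varieties
$\tilde X$ as above. At all other points of $\tilde\ell$ the map $\sigma$ is \'etale, by Terracini's lemma and because $\sigma$ is dominant.
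There $\rho$ is locally injective, hence a local isomorphism to the normal variety $Y$.
So $\pi$ is a local isomorphism at every point of the compact curve $\rho(\tilde\ell)$, and it maps this curve bijectively to $\ell$.
Hence $\pi$ has a section over a neighbourhood of $\ell$, and so over every line close to $\ell$. But the preimage of a
general line is irreducible by Bertini's theorem. Thus $\deg\pi=1$, and $\cG$ maps onto $\fS_\nu$.

The variety of ordered decompositions is irreducible. So the stabilizer in $\cG$ of a decomposition induces all permutations of its $k$ points.
Therefore the conjugates of the element in Lemma \ref{local}(2) generate $(\fS_k)^\nu$.
\QED

\section{Ternary forms}

Let $X=\PP^2$ be embedded by the forms of degree $d$, with $d$ prime to $3$. Then $3r=\binom{d+2}2-3$. For $d=5$ the decomposition is
unique, and $\cG=\fS_7$ because the variety of ordered decompositions is irreducible. Let $d\ge7$.

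\begin{lemma}\label{plane}
{\rm(C1)} and {\rm(C2)} hold. Every member of $\PP(L)$ is a reduced curve, with one exception. For $d=8$ the double of the quartic
through $\Gamma$ is a member.
\end{lemma}

{\it Proof.} By \cite{AH1}, $t$ general double points impose the expected number of conditions on plane curves of degree $j$, unless
$(j,t)$ is $(2,2)$ or $(4,5)$. This gives (C1). It also shows that $3t\le\binom{j+2}2$ whenever a curve of degree $j$ is singular at $t$
general points.

We have $r\le\binom{d-1}2$, so $\Gamma$ imposes independent conditions in degree $d-3$. If a finite scheme imposes independent conditions in
degree $j$, its ideal sheaf is generated in degree $j+1$. So every scheme which contains it with colength one imposes independent conditions in
degree $j+1$. Three such steps give the first part of (C2). For the second part take a form of degree $d-2$ which vanishes at $x_2,\ldots,x_r$
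but not at $x_1$, and multiply it by all conics.

Let $H\in L$ be non-reduced. Write $H=C^2G$, where $C$ is the product of the distinct multiple factors, of degree $e$. At most $e(e+3)/2$
points of $\Gamma$ lie on $C$, and $G$ is singular at the others. So
$$\binom{d+2}2-3\le\frac{3e(e+3)}2+\binom{d-2e+2}2,\qquad\hbox{ie.}\qquad e(4d-7e-3)\le6 .$$
The left side of the last inequality is concave in $e$. For $d\ge10$ it exceeds $6$ at $e=1$ and at $e=d/2$. For $d=7$ its values are
$18,22,12$, and for $d=8$ they are $22,30,24,4$. So $d=8$ and $H=C^2$, where $C$ is the quartic through the $14$ points.
\QED

\begin{corollary}\label{ternary} Theorem \ref{forms} holds for $n=2$ and all $d\ge5$.
\end{corollary}

{\it Proof.} For $d\ge7$, $d\ne8$, Theorem \ref{criterion} applies directly. For $d=8$ we check the conclusions of Proposition \ref{tau}.

The quartic $C$ is smooth and $\Gamma$ is general on it. Any base point lies on its strict transform. Since $\Gamma$ imposes independent conditions on
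quartics, $L$ restricts onto $H^0(\cO_C(8)(-2\Gamma))$. This line bundle is general of degree $4$ on a curve of genus $3$, so it has no base point.
Thus $\tau$ is a morphism, of degree $64-56=8$, which is (1).

A general direction $v$ at $x_1$ is not in the kernel of the Hessian of $C^2$. So the proof of (2) involves reduced curves only and is unchanged.
The proof of (3) applies to every branch curve of $\tau$ except the line corresponding to $C^2$. The complement of this line is simply
connected. So the transpositions belonging to the other branch curves still generate the monodromy group.
\QED

\begin{remark}{\rm Here $\mu=(d-2)(d-4)/3$. In \cite[Section 2]{HOOS} it is suggested that $\mu$ always divides $\nu$, as it does for
$d\le11$. By Corollary \ref{ternary}, when $1<\mu<\nu$ such a divisibility cannot come from a monodromy invariant partition of $VSP(f,k)$.}
\end{remark}

\section{Singular loci through general points}

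Let $X$ and $A$ be as in Theorem \ref{general}, let $W=H^0(X,A^d)$ have dimension $k(n+1)$, and let $d$ be large. All constants, including
those implied by the symbol $O(\ )$, depend only on $X$ and $A$. Fix $a$ such that $A^a$ is very ample. Degrees of subvarieties refer to $A^a$.
Note that $r=k-1$ grows like $d^n$.

\begin{theorem}\label{AH} {\rm (Alexander and Hirschowitz, \cite[Theorem 1.1]{AH2})}
For every $m$ there is a $d_0$ such that, for $d\ge d_0$ and every general union $Y\subset X$ of fat points of multiplicities $\le m$,
the map $H^0(X,A^d)\to H^0(Y,A^d|_Y)$ has maximal rank.
\end{theorem}

\begin{lemma}\label{C12} For large $d$, {\rm(C1)} and {\rm(C2)} hold.
\end{lemma}

{\it Proof.} (C1) and the second part of (C2) are cases of Theorem \ref{AH}. Since $r\le h^0(A^{j})$ for $j=d-(n+1)a$, we have
$H^1(\cI_\Gamma\otimes A^j)=0$. If $Y$ is finite, $j$ is large and $H^1(\cI_Y\otimes A^j)=0$, then $\cI_Y\otimes A^{j+a}$ is $0$-regular with respect
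to $A^a$. So it is globally generated and has no $H^1$. It follows that $H^1(\cI_{Y'}\otimes A^{j+a})=0$ for every $Y'$ which contains $Y$ with
colength one. We repeat this $n+1$ times.
\QED

\begin{theorem}\label{C3} For large $d$, {\rm(C3)} holds.
\end{theorem}

The idea is as follows. A singular locus through many general points has many normal vector fields. The Hessian multiplies two of these
to a section of $A^d$ which extends to $X$. We show that the span of the singular locus is too small to hold all the products.

\medskip
{\it Proof.} For $n=1$ there is nothing to prove. Let $n\ge2$ and suppose that (C3) fails.

\medskip
{\sl Step 1: the family.} We obtain an irreducible variety $V\subset\check\PP^N$ and, for general $H\in V$, irreducible components
$Z_1,\ldots,Z_r$ of $\Sigma=\Sing H$, not necessarily distinct, with the following properties. Their dimensions $\gamma_i$ are not all zero.
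They move with $H$ over an \'etale cover of an open part of $V$. And as $H$ and $x_i\in Z_i$ vary, $(x_1,\ldots,x_r)$ fills a dense subset of
$X^r$. Fix a general $H$ and general points $x_i\in Z_i$. Then $\Gamma=\{x_i\}$ is general in $X$, and each $x_i$ is a smooth point of $\Sigma$.

Let $\cN$ be the normal bundle of the smooth part of $\Sigma$. The Hessian $H''$ is a symmetric form on $\cN$ with values in $A^d$.
Let $T$ be as in Lemma \ref{tangent}, and let $I\subset W$ be the space of sections vanishing on $\Sigma$, so that $T\subset I$. The motion of
$\Sigma$ in a direction $G\in T$ is a rational section $\xi_G$ of $\cN$, and $dG=-H''(\xi_G,\cdot)$ by \eqref{velocity}. By generic smoothness
\begin{equation}\label{onto}
T\to\bigoplus_i\cN_{x_i},\qquad G\mapsto(\xi_G(x_i))_i,\qquad\hbox{is onto.}
\end{equation}
So $\dim T\ge\sum(n-\gamma_i)$, and
\begin{equation}\label{span}
\dim W/I\le\sum_i(\gamma_i+1)+n+1 .
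\end{equation}
The map $G\mapsto(dG(x_i))_i$ on $T$ has its kernel in $L$, and $\dim L=n+1$. By \eqref{onto}, $H''$ is therefore degenerate on $\cN_{x_i}$ for
at most $n+1$ indices $i$.

\medskip
{\sl Step 2: many points lie on components of positive dimension.} Let $t\ge1$ be the number of $i$ with $\gamma_i>0$. Put fat points of
multiplicity $2n+2$ at these $x_i$, and simple points at the others. If $t\le\varepsilon d^n$ for a small constant $\varepsilon>0$, this scheme has
length at most $\dim W$, and it is independent by Theorem \ref{AH}. Intersecting it with $\Sigma$ we get $\dim W/I\ge r+(2n+1)t$.
But \eqref{span} gives $\dim W/I\le r+(n-1)t+n+1$. So $t>\varepsilon d^n$. Hence there is a $\gamma$ with $1\le\gamma\le n-1$ such that
$\gamma_i=\gamma$ for at least $\varepsilon d^n/n$ indices.

Let $Y_\alpha$ be the distinct varieties of dimension $\gamma$ among the $Z_i$. Let $e_\alpha$ be the degree of $Y_\alpha$, and let $c_\alpha$ be the number
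of $i$ with $Z_i=Y_\alpha$. The set $\Sigma$ is the zero locus of a section of the jet bundle $J^1(A^d)\cong J^1(A)\otimes A^{d-1}$. So it is cut out by
sections of $A^{d+O(1)}$. The refined B\'ezout theorem \cite[Example 12.3.1]{Ful}, applied in the embedding by this bundle, gives
$\sum e_\alpha=O(d^{n-\gamma})$. Discard the $Y_\alpha$ with $c_\alpha<\varepsilon'de_\alpha$. If the constant $\varepsilon'>0$ is small, we lose at most
half of the points. The remaining components satisfy
\begin{equation}\label{many}
c_\alpha\ge\varepsilon'de_\alpha,\qquad \sum_\alpha c_\alpha\ge\frac{\varepsilon}{2n}d^n,\qquad \#\{\alpha\}=O(d^{n-1}).
\end{equation}
As $c_\alpha>n+1$, the form $H''$ on $\cN$ is non-degenerate at the general point of each of them.

\medskip
{\sl Step 3: products.} If $\gamma\ge2$, let $Y$ be the union of the remaining $Y_\alpha$. If $\gamma=1$, let $Y$ be just one of them. From now on
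$\alpha$ runs over the components of $Y$. Call $x_i$ {\sl inner} if $Z_i\subset Y$, and {\sl outer} otherwise. Let $c=\sum c_\alpha$ be the
number of inner points, and let $m=n-\gamma$ be the rank of $\cN$ on $Y$. We keep the outer points fixed and put
\begin{align*}
I_0&=\{G\in I\mid dG=0\hbox{ at the outer points}\},\\
T_0&=\{G\in T\mid \xi_G=0\hbox{ at the outer points}\}\ \subset\ I_0,\\
Q&=\{G|_Y\mid G\in W,\ G|_{Z_i}\hbox{ has zero 1-jet at each outer point }x_i\}.
\end{align*}
By (C1) the $1$-jets of the $G|_{Z_i}$ at all the $x_i$ can be prescribed freely. So \eqref{span} gives
\begin{equation}\label{dimQ}
\dim Q\le(\gamma+1)c+n+1 .
\end{equation}
Consider evaluation of $dG$ at $c_\alpha$ general points of each $Y_\alpha$, with values in the sum of the conormal spaces. By \eqref{onto} and (C1),
\begin{equation}\label{interpol}
\hbox{this map is onto on }T_0,\hbox{ and its kernel on }I_0\hbox{ has dimension}\le n+1 .
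\end{equation}
In particular $\dim T_0\ge mc$.

Let $\langle\ ,\ \rangle$ be the form on $\cN^*|_Y$ inverse to $H''$. We claim that
\begin{equation}\label{product}
\langle dG,dG'\rangle\in Q\qquad\hbox{for all }G,G'\in T_0 .
\end{equation}
Choose a family $H_{s,t}$ in the cone over $V$ whose partial derivatives at $0$ are $G$ and $G'$. Let $G^*\in W$ be its mixed second derivative
at $0$. Follow a point $x\in Z_i$ near $x_i$ by singular points $x_{s,t}$. Then $\partial_tH_{s,t}$ vanishes at $x_{s,t}$ for all $s$ and $t$.
Differentiating with respect to $s$ we get
$$G^*(x)=-dG'(\xi_G)=H''(\xi_G,\xi_{G'}).$$
On $Y$ this is $\langle dG,dG'\rangle$. At an outer point both $\xi_G$ and $\xi_{G'}$ vanish, so $G^*|_{Z_i}$ has zero $1$-jet there.
This proves \eqref{product}.

\medskip
{\sl Step 4: the case $\gamma\ge2$.} Put $j_M=\binom{M+\gamma}{\gamma}$. The ratio $j_{2M}/j_M$ tends to $2^\gamma>\gamma+1$. Fix $M$ with
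$j_{2M}>(\gamma+1)j_M$. We show that in \eqref{interpol} one can trade $j_M$ values for one $M$-jet, up to a small error.

We have $I_0=H^0(\cI\otimes A^d)$, where $\cI$ is the ideal of the union of $\Sigma$ with the double points at the outer points. Put
$P=H^0(\cI\otimes A^{d-Ma})$, and let $s$ be a general section of $A^{Ma}$. It is not a zero divisor modulo $\cI$. So $sP$ consists of all elements of
$I_0$ which are divisible by $s$, and $sP$ has codimension $O(d^{n-1})$ in $I_0$.

Let $\Lambda$ consist of $q_\alpha$ general points on each $Y_\alpha$. Let $P(\Lambda)$ be the space of $G\in P$ such that $dG$, as a twisted section of
$\cN^*$ on $Y$, has zero $M$-jet at each point of $\Lambda$. Let $F_\alpha$ be the subspace spanned by these $dG$ in the fibre of $\cN^*$ at the generic
point of $Y_\alpha$, and let $f_\alpha$ be its dimension over $\CC(Y_\alpha)$.

Start with $q_\alpha=\lceil(c_\alpha+n+2)/j_M\rceil$. As long as adding one general point
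on some component lowers $\sum f_\alpha$, add it. This happens at most $m\cdot\#\{\alpha\}$ times. So at the end
\begin{equation}\label{Lambda}
q_\alpha j_M\ge c_\alpha+n+2,\qquad j_M\cdot\#\Lambda=c+O(d^{n-1}),
\end{equation}
and adding one more general point changes none of the $F_\alpha$. By symmetry, replacing a point of $\Lambda$ by another general point of the same
component changes none of them either. Hence the $F_\alpha$ do not depend on the general set $\Lambda$ with these numbers $q_\alpha$.

We claim that all $F_\alpha$ are zero. Let $I_F\subset I_0$ and $P_F\subset P$ consist of the $G$ for which $dG$ lies in $F_\alpha$ for all $\alpha$.
Near a point $p\in\Lambda\cap Y_\alpha$ the space $F_\alpha$ defines a subbundle of $\cN^*$. The space $P_F\cap P(\Lambda\setminus p)$ contains $P(\Lambda)$, so it
spans $F_\alpha$ generically. It does not depend on the general point $p$, so it generates this subbundle at $p$. Multiply it by the sections of $A^{Ma}$,
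which have arbitrary $M$-jets at $p$. We obtain elements of $I_F$ whose differentials have an arbitrary $M$-jet in the subbundle at $p$, and zero
$M$-jets at the other points of $\Lambda$. Together with \eqref{interpol} this gives
$$\sum_\alpha q_\alpha j_Mf_\alpha\ \le\ \dim I_F\ \le\ \sum_\alpha c_\alpha f_\alpha+n+1 .$$
By \eqref{Lambda} all $f_\alpha$ vanish, as claimed.

So $dG=0$ on $Y$ for $G\in P(\Lambda)$, and $\dim P(\Lambda)\le n+1$ by \eqref{interpol}. Hence the map which sends $G\in T_0$ to the $M$-jets of $dG$ at
$\Lambda$ has a kernel of dimension $O(d^{n-1})$. Its source has dimension $\ge mc$, and its target has dimension $mc+O(d^{n-1})$. So its cokernel has
dimension $O(d^{n-1})$ too.

Number the points of $\Lambda$ as $p_1,p_2,\ldots$, and let $T_l\subset T_0$ consist of the $G$ such that $dG$ has zero $M$-jets at
$p_1,\ldots,p_{l-1}$. For all but $O(d^{n-1})$ indices $l$, the space $T_l$ maps onto the $M$-jets at $p_l$. Fix such an $l$, coordinates $z$ on $Y$ at
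$p_l$, and a local section $w$ of $\cN^*\otimes A^d$ with $\langle w,w\rangle\ne0$ at $p_l$. Every monomial of degree $\le2M$ is a product $z^\beta z^{\beta'}$
of two monomials of degree $\le M$. Choose $G,G'\in T_l$ whose differentials have the $M$-jets of $z^\beta w$ and $z^{\beta'}w$. The lowest term of
$\langle dG,dG'\rangle$ at $p_l$ is then a non-zero multiple of $z^{\beta+\beta'}$, and the $2M$-jets of this product at $p_1,\ldots,p_{l-1}$ vanish.
For varying $l$ and varying monomials these products are linearly independent. By \eqref{product}
$$\dim Q\ \ge\ j_{2M}\big(\#\Lambda-O(d^{n-1})\big)\ \ge\ \frac{j_{2M}}{j_M}\,c-O(d^{n-1}).$$
This contradicts \eqref{dimQ}, since $c\ge\varepsilon d^n/2n$.

\medskip
{\sl Step 5: the case $\gamma=1$.} Now $Y$ is an irreducible curve, of degree $e$ say, and $c\ge\varepsilon'de$. Let $C$ be its normalization and $g$ its
genus. We derive two incompatible estimates for $g$.

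As $H$ is general, the curves $Y$ can be normalized simultaneously. So the $\xi_G$ are global sections of the torsion free part of the normal sheaf of
$C\to X$. This is a bundle of rank $m$ and of degree at most $2g-2-K_X\cdot Y$. By \eqref{onto} it is generically generated by sections which vanish at $c-1$
given general points. So its degree is at least $m(c-1)$, and
\begin{equation}\label{genus}
2g\ge c-O(e).
\end{equation}

Let $\Lambda$ consist of $c-1$ general points of $Y$, and let $Q(\Lambda)\subset Q$ be the sections which vanish there. The points of $\Lambda$ impose independent
conditions on $Q$ by (C1), so $\dim Q(\Lambda)\le c+n+2$. By \eqref{interpol} there are $G_1,\ldots,G_m\in T_0$ whose differentials vanish on $\Lambda$ and
generically form a basis. By \eqref{product} we have a map
$$T_0\to Q(\Lambda)^m,\qquad G\mapsto\big(\langle dG,dG_1\rangle,\ldots,\langle dG,dG_m\rangle\big).$$
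Its kernel has dimension $\le n+1$, and $\dim T_0\ge mc$. So $\dim Q(\Lambda)\ge c-O(1)$, and the cokernel has bounded dimension.

Let $w$ be the rational section of $\cN^*$ with $\langle w,dG_1\rangle=1$ and $\langle w,dG_i\rangle=0$ for $i>1$. After a constant change of the basis $G_i$ we
may assume $\langle w,w\rangle\ne0$. Let $B\subset Q(\Lambda)$ consist of the $u$ such that $(u,0,\ldots,0)$ lies in the image. Then $b=\dim B\ge c-O(1)$. For
$u\in B$ we have $uw=dG$ with $G\in T_0$. So \eqref{product} gives $\langle w,w\rangle\,B\cdot B\subset Q$, and by \eqref{dimQ}
$$\dim (B\cdot B)\le2b+O(1).$$

The linear system $B$ maps $C$ onto a non-degenerate curve $C'\subset\PP^{b-1}$. Let $\delta\ge b-1$ be the degree of $C'$, and let $h$ be the degree of
$C\to C'$. As $B$ consists of sections of $A^d$, we have $h\delta\le de\le c/\varepsilon'$. So $h$ is bounded. A general hyperplane section of $C'$ imposes at least
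$\min(\delta,2b-3)$ conditions on quadrics \cite[III.2]{ACGH}. Hence
$$\dim (B\cdot B)\ge b+\min(\delta,2b-3).$$
Since $b$ is large, we get $\delta\le b+O(1)$. Castelnuovo's bound then shows that the geometric genus $g'$ of $C'$ is at most $\delta-b+1$, which is bounded.

A general pencil in $|A^a|$ gives a map $C\to\PP^1$ of degree $e$ such that $C\to C'\times\PP^1$ is birational onto its image. The inequality of
Castelnuovo and Severi gives
$$g\le hg'+(h-1)(e-1)=O(e).$$
With \eqref{genus} we obtain $c=O(e)$. For large $d$ this contradicts $c\ge\varepsilon'de$.
\QED

\begin{corollary} For large $d$ every divisor in $|A^d|$ which is singular at $k-1$ general points has only finitely many singular points.
The tangential projection from these points is a morphism on their blow-up, of degree $d^nc_1(A)^n-2^n(k-1)$, and its monodromy group is the
symmetric group.
\end{corollary}

{\it Proof.} By Lemma \ref{C12} and Theorem \ref{C3} we can apply \eqref{finite} and Proposition \ref{tau}.
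\QED

{\it Proof of Theorems \ref{general} and \ref{forms}.} Theorem \ref{general} follows from Lemma \ref{C12}, Theorem \ref{C3} and Theorem \ref{criterion}.
Its case $X=\PP^n$ and Corollary \ref{ternary} together give Theorem \ref{forms}.
\QED

{\it Proof of Corollary \ref{fields}.} For $n=2$ and $d\ge7$ we have $\nu\ge(d-2)(d-4)/3\ge5$. For $n\ge3$ the lower bound for $\nu$ is asymptotic to
$(1-2^n/(n+1)!)\,d^n$, so $\nu\ge5$ for large $d$. The polar polyhedron generates the function field of $S$ over that of $\PP^N$. The Galois closure of this extension has group
$\fS_\nu$, which is not solvable and in which $\fS_{\nu-1}$ is a maximal subgroup. This gives (1). The Galois group over $\QQ$ lies between $\cG$ and the wreath product, so it equals both.
Now (2) is Hilbert's irreducibility theorem.
\QED

\end{document}
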